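\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{main}{\indent\sc Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Cx}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Lorentzian manifolds with parallel Weyl tensor]{The classification,
up to finite coverings,\\ of compact manifolds admitting\\
Lorentzian ECS metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

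\begin{abstract}
A metric is called ECS if its Weyl tensor is parallel and it is neither
conformally flat nor locally symmetric. We determine, in every dimension,
which compact manifolds have a finite covering with a Lorentzian ECS metric.
They are the aspherical manifolds whose fundamental group is virtually the
extension of a lattice in an Abelian or Heisenberg-times-Abelian group by one
automorphism, subject to explicit linear-algebraic conditions. The list
contains nilmanifolds of all dimensions greater than 4.
\end{abstract}

\maketitle

\section*{Introduction}
A pseudo-Riemannian metric in dimension $n\ge4$ is {\it essentially
conformally symmetric}, or ECS, when its Weyl tensor is parallel and nonzero,
and its curvature tensor is not parallel. Compact ECS manifolds were
discovered by Derdzinski and Roter \cite{DR-ex}, and Derdzinski and Terek
\cite{DT-new} found them in all dimensions $n\ge5$ and all indefinite
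signatures. These examples are special torus bundles over the circle.

Derdzinski and Roter \cite{DR} asked which compact manifolds carry ECS
metrics, and gave necessary conditions. In the Lorentzian case they showed
that $n\ge5$ and that a two-fold covering fibres over the circle. The fibration
theorem has since been extended to classes of ECS metrics of other signatures
\cite{DT-top,DT-rec}.

We answer their question for the Lorentzian signature, up to finite coverings.
For flat Lorentzian metrics, a classification of this kind is due to Grunewald
and Margulis \cite{GM}.

By a {\it triple} $(L,\om,S)$ we mean a finite-dimensional real vector space
$L$, a skew-symmetric bilinear form $\om$ on $L$, possibly degenerate or zero,
and an automorphism $S$ of $L$ preserving $\om$. The set $H(L,\om)=\R\times L$
with the operation
\[
(q,v)(q',v')=(q+q'+\om(v,v'),\,v+v')
\]
is a vector group, or the product of a Heisenberg group and a vector group.
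{\it Suspension data} consist of a triple, a lattice
$\Lambda\subset H(L,\om)$, and an automorphism
\begin{equation}\label{alp}
\alpha(q,v)=(q+\ell(v),\,Sv),\quad\text{where }\ell\in L^*,
\text{ such that }\alpha(\Lambda)=\Lambda.
\end{equation}
We write $M_\alpha$ for the mapping torus of $\alpha$ acting on
$\Lambda\backslash H(L,\om)$. It has dimension $\dim L+2$ and fundamental
group $\Lambda\rtimes_\alpha\Z$. After replacing $\alpha$ by a power, and so
$M_\alpha$ by a finite covering, we may assume that
\begin{equation}\label{red}
\text{no root of unity other than $1$ is an eigenvalue of $S$.}
\end{equation}
Let $L_1\subset L_\circ\subset L$ be the largest $S$-invariant subspaces on
which all complex eigenvalues of $S$ equal $1$ and, respectively, have
modulus $1$. We call the triple, and the data, {\it admissible} if
$\dim L\ge3$, (\ref{red}) holds, and
\begin{enumerate}
\item[(a)] $(S-\Id)^2=0$ on $L_1$, and $S$ is semisimple on $L/L_1$,
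\item[(b)] if $S$ is not semisimple, then either $\om|_{L_1}\ne0$, or
$\dim L_1\ge3$ and $\om|_{L_\circ}\ne0$,
\item[(c)] if $\om=0$, then $\bigl|\log|\lambda|\bigr|$ is not the same for all
eigenvalues $\lambda$ of $S$.
\end{enumerate}
Admissibility is inherited by the powers of $S$.

\begin{main}\label{A}
For a compact manifold $M$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] Some finite covering of $M$ admits a Lorentzian ECS metric.
\item[(ii)] $M$ is aspherical, and $\pi_1M$ has a subgroup of finite index
isomorphic to $\Lambda\rtimes_\alpha\Z$ for some admissible suspension data.
\item[(iii)] Some finite covering of $M$ is diffeomorphic to $M_\alpha$ for
some admissible suspension data.
\end{enumerate}
\end{main}
In particular, (i) depends only on the homotopy type of $M$. We derive (iii)
from (i) in Section~\ref{nec}, and complete the proof in Section~\ref{suf}.
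The first step, taken in Section~\ref{str}, identifies the fibration of
\cite{DR}.

\begin{main}\label{B}
Every compact Lorentzian ECS manifold has a finite covering diffeomorphic to
$M_\alpha$, for some suspension data, in such a way that the fibres of
$M_\alpha\to S^1$ are the hypersurfaces orthogonal to the parallel null line
field.
\end{main}
For two familiar classes of manifolds the answer is as follows
(Section~\ref{cor}).

\begin{main}\label{C}
{\rm(i)} Let $T\in\mathrm{GL}(n-1,\Z)$ have an eigenvalue of modulus other
than $1$. The torus bundle over the circle with monodromy $T$ is finitely
covered by a Lorentzian ECS manifold if and only if some positive power of $T$
fixes a vector $z\ne0$ and induces in $\R^{n-1}/\R z$ a semisimple operator
whose eigenvalues $\lambda$ do not all have the same
$\bigl|\log|\lambda|\bigr|$.

{\rm(ii)} A compact nilmanifold with Lie algebra $\mathfrak g$ is finitely
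covered by a Lorentzian ECS manifold if and only if $\dim\mathfrak g\ge5$ and
$\mathfrak g$ has a rational ideal $\mathfrak h$ of codimension one with
$\dim[\mathfrak h,\mathfrak h]=1$ and
$[\mathfrak g,[\mathfrak g,\mathfrak g]]\subset[\mathfrak h,\mathfrak h]$.
\end{main}

Theorem~\ref{B} relies on the completeness results of Schliebner \cite{Sch} and
Leistner and Schliebner \cite{LS}. It follows the pattern of the work of Kath
and Olbrich \cite{KO} on Cahen--Wallach spaces, extended to locally homogeneous
plane waves by Hanounah, Kath, Mehidi and Zeghib \cite{HKMZ}. As in \cite{KO}
and \cite{DR-ex}, it leads to the problem of finding everywhere invertible
matrix solutions of a linear differential equation. The simplest solutions
(Lemma~\ref{ss}) are variants of those in \cite{DR-ex,DT-new,KO}.

The main new point is the exact determination of the monodromies of such
solutions. To produce the required Jordan blocks we work at the edges of
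spectral gaps of Hill's equation, where all scalar solutions oscillate, and
arrange their zeros so that the determinant nevertheless does not vanish. This
is done in Section~\ref{uni}.

\section{Preliminaries}\label{pre}
Manifolds are connected, smooth and without boundary. Eigenvalues are allowed
to be complex. Direct sums of triples are $\om$-orthogonal. On $\Cx$ we use the
inner product $\la v,w\ra=\operatorname{Re}v\bar w$, and for linear functionals
we set $(\xi\wedge\eta)(v,w)=\xi(v)\eta(w)-\eta(v)\xi(w)$.

\begin{remark}\label{int}
A discrete subgroup of a simply connected nilpotent Lie group is a cocompact
lattice in a unique connected subgroup, its {\it Malcev closure}, and defines a
rational structure on the Lie algebra of the latter \cite[Chapter II]{Rag}.
For suspension data, the differential $d\alpha$ is thus a rational operator.
Its characteristic polynomial, and hence that of $S$, has integer coefficients
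and constant term $\pm1$. We will often use Kronecker's theorem: an algebraic
integer whose conjugates all have modulus $1$ is a root of unity.
\end{remark}

Let $f:\R\to\R$ be smooth, with a period $p>0$, not necessarily minimal. For
$a\in\R$, let $\E_a$ be the plane of real solutions of Hill's equation
\begin{equation}\label{hill}
\ddot x=(f+a)x.
\end{equation}
The operator $\Phi_a:\E_a\to\E_a$ with $\Phi_ax=x(\,\cdot+p)$ preserves the
Wronskian $x\dot y-\dot xy$. Its eigenvalues therefore have moduli
$e^{\pm\mu(a)}$, for a continuous function $\mu\ge0$. We need the following
classical facts \cite{MW}, the last of which is Borg's theorem \cite{Borg}.
\begin{enumerate}
\item[(H1)] There is a number $a_*$, depending only on $f$, such that for
$a<a_*$ every $x\in\E_a$ has infinitely many zeros, while for $a\ge a_*$ there
are positive $x_\pm\in\E_a$ with $\Phi_ax_\pm=e^{\pm\mu(a)}x_\pm$. The function
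$\mu$ maps $[a_*,\infty)$ bijectively onto $[0,\infty)$.
\item[(H2)] For $a=a_*$, the positive periodic solution $x$ and the solution
$y=x\int_0^tx^{-2}$ have Wronskian $1$, and $\Phi_ay=y+cx$ with $c>0$.
\item[(H3)] Some open interval $J\subset(-\infty,a_*)$ is mapped onto $(-2,2)$
by $a\mapsto\operatorname{tr}\Phi_a$.
\item[(H4)] If $f$ is nonconstant, then $\mu(a)>0$ for some $a<a_*$.
\end{enumerate}

\begin{remark}\label{flo}
For $a\in J$, an eigenvector of $\Phi_a$, suitably scaled and, if necessary,
conjugated, is a complex solution $z$ of (\ref{hill}) with
\begin{equation}\label{z}
z(t+p)=e^{i\chi}z(t),\qquad\Ima(\bar z\dot z)=1/2,
\end{equation}
for some real $\chi$. Clearly, $z$ has no zeros. The multiplier $e^{i\chi}$ is
nonreal and depends continuously on $a\in J$, so it sweeps out an open half of
the unit circle. If $p/2$ is also a period of $f$, we may apply this to $p/2$
and take fourth powers. Thus, in that case, (\ref{z}) can be achieved, for some
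$a\in\R$, with any prescribed value of $e^{2i\chi}$.
\end{remark}

\section{Plane waves and realizations}\label{mod}
Let $V$ be a Euclidean space of dimension $n-2\ge2$, let $A\ne0$ be a traceless
self-adjoint operator in $V$, and let $f:\R\to\R$ be nonconstant. Roter's metric
\begin{equation}\label{met}
\la(f(t)+A)v,v\ra\,dt^2+dt\,ds+\la dv,dv\ra\quad\text{on}\quad
\widehat M=\R^2\times V
\end{equation}
is Lorentzian and ECS \cite[Lemma 6.1]{DR}. Its parallel null line field is
orthogonal to the levels of $t$. The space $\E$ of solutions $u:\R\to V$ of
$\ddot u=(f+A)u$ carries the symplectic form
$\Omega(u,w)=\la u,\dot w\ra-\la\dot u,w\ra$, and $\Hs=H(\E,\Omega)$ acts on
$\widehat M$ by the isometries
\begin{equation}\label{act}
(q,u)(t,s,v)=(t,\ s+q-\la\dot u(t),2v+u(t)\ra,\ v+u(t)).
\end{equation}
Let $K$ be the centralizer of $A$ in $\mathrm O(V)$. By
\cite[Theorem 6.1]{DT-met}, the isometries preserving $dt$ are precisely the
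mappings
\begin{equation}\label{gam}
\gamma(t,s,v)=(r,w)(t-p,s,Cv),
\end{equation}
with $(r,w)\in\Hs$, $C\in K$ and $f(\,\cdot+p)=f$. In $\Hs$ one then has
\begin{equation}\label{con}
\gamma(q,u)\gamma^{-1}=(q+2\Omega(w,\Psi u),\,\Psi u),\quad\text{where }
\Psi u=Cu(\,\cdot+p).
\end{equation}

Now let $f$ be any smooth function with a period $p>0$. A {\it realization} of
a triple $(L,\om,S)$ {\it over} $(f,p)$ consists of a Euclidean space $V$, a
self-adjoint operator $A$ in $V$, a linear isometry $C$ commuting with $A$, and
isomorphisms $U(t):L\to V$, $t\in\R$, such that
\begin{equation}\label{rea}
\begin{gathered}
\ddot U=(f+A)U,\qquad CU(t+p)=U(t)S,\\
\la Uv,\dot Uw\ra-\la\dot Uv,Uw\ra=\om(v,w)\quad\text{for }v,w\in L.
\end{gathered}
\end{equation}
Equivalently, $L$ is identified with a $\Psi$-invariant subspace of $\E$, mapped
isomorphically onto $V$ by evaluation at every $t$, so that $\om$ and $S$ are
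the restrictions of $\Omega$ and $\Psi$. The realization is {\it essential} if
$f$ is nonconstant and $A$ is not a multiple of $\Id$. Moving a constant from
$A$ to $f$, we can then make $A$ traceless and nonzero.

Realizations over the same $(f,p)$ have an obvious direct sum, which is
essential if one of the summands is.

\begin{lemma}\label{quo}
If the triple of some suspension data has an essential realization, then
$M_\alpha$ admits a Lorentzian ECS metric. More precisely, some isometry
{\rm(\ref{gam})}, with the $p$ and $C$ of the realization, induces $\alpha$ on
$H=\R\times L\subset\Hs$. For any such $\gamma$, the group generated by
$\Lambda$ and $\gamma$ acts on $\widehat M$ freely and properly
discontinuously, with quotient $M_\alpha$, and the levels of $t$ project onto
the fibres.
\end{lemma}
\begin{proof}
As $\Omega$ is nondegenerate, we can choose $w$ with
$2\Omega(w,Su)=\ell(u)$ for $u\in L$. This gives $\gamma$, by (\ref{con}). The
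bundle $\widehat M/\la\gamma\ra\to\R/p\Z$ has contractible fibres, and hence a
section. It lifts to a curve $\sigma:\R\to\widehat M$ with $t(\sigma(r))=r$ and
$\gamma\sigma(r)=\sigma(r-p)$. By (\ref{act}), $H$ is simply transitive on each
level of $t$. Thus $(r,h)\mapsto h\sigma(r)$ is a diffeomorphism
$\R\times H\to\widehat M$. It makes $\Lambda$ act by left translations of $H$,
and $\gamma$ by $(r,h)\mapsto(r-p,\alpha(h))$.
\end{proof}

\begin{remark}\label{spe}
Given a realization, let $V_a$ be the eigenspaces of $A$, and $C_a=C|_{V_a}$.
Then $\E=\bigoplus_aV_a\otimes\E_a$ and $\Psi=\bigoplus_aC_a\otimes\Phi_a$.
Since $U(t)$ is surjective, $L$ has a nonzero projection to each summand. Hence
the set of the numbers $\bigl|\log|\lambda|\bigr|$, for the eigenvalues
$\lambda$ of $S$, equals the set of all $\mu(a)$, for the eigenvalues $a$ of
$A$.

The unipotent part of $\Psi$ is $\Id+Y$, where $Y=\bigoplus_a\Id\otimes Y_a$
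and $\Id+Y_a$ is the unipotent part of $\Phi_a$. Here $Y_a^2=0$, and $Y_a=0$
unless $\Phi_a$ has a double eigenvalue $\ve_a=\pm1$. The subspace $L$ is
$Y$-invariant, and $\Id+Y|_L$ is the unipotent part of $S$.
\end{remark}

\section{Proof of Theorem~\ref{B}}\label{str}
Let $M$ be a compact Lorentzian ECS manifold of dimension $n$. We pass to a
two-fold covering on which the parallel null line field is spanned by a
parallel vector field \cite[Theorem D]{DR}. Then $M$ is a compact pp-wave, and
so it is complete \cite[Theorem B]{LS}. By
\cite[Remark 5.1 and Theorem 7.1]{DR}, its universal covering has the form
(\ref{met}), and the deck group $\Gamma$ acts on the variable $t$ as an
infinite cyclic group of translations. See also \cite{Sch}.

The kernel $\Gamma_0$ of this action operates on each level of $t$ freely,
properly discontinuously and cocompactly. It is therefore a finitely generated
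discrete subgroup of $K\ltimes\Hs$. As $K$ is compact and $\Hs$ is nilpotent,
$\Gamma_0$ has polynomial growth, and hence a nilpotent subgroup of finite
index \cite{Gro}. By (\ref{act}) and (\ref{gam}), the action on a level is
affine, and its linear parts are block triangular, with the diagonal blocks $1$
and $C$. A compact complete affine manifold with nilpotent fundamental group
has unipotent linear holonomy \cite[Theorem A]{FGH}. Thus $C=\Id$ on our
nilpotent subgroup, and $\Lambda=\Gamma\cap\Hs$ has finite index in $\Gamma_0$.

Let $H\subset\Hs$ be the Malcev closure of $\Lambda$. Since $\Lambda$ is
cocompact in $H$, the action of $H$ on each level is proper. It is then free,
$H$ having no nontrivial compact subgroups. Moreover, $\dim H=n-1$, both
numbers being the cohomological dimension of $\Lambda$. All orbits in a level
are therefore open, and $H$ is simply transitive on it.

The group $H$ contains the centre $\R$ of $\Hs$. Otherwise its Lie algebra
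would project isomorphically onto an $\Omega$-isotropic subspace of dimension
$n-1$ in $\E$, whereas $\dim\E=2n-4$. Hence $H=\R\times L$, for a subspace
$L\subset\E$ which evaluation at any $t$ maps isomorphically onto $V$.

Choose $\gamma\in\Gamma$ as in (\ref{gam}), with $p>0$. It normalizes
$\Lambda$, and hence $H$, and by (\ref{con}) it induces on $H$ an automorphism
of the form (\ref{alp}). We have obtained suspension data, along with an
essential realization of their triple. The group generated by $\Lambda$ and
$\gamma$ has finite index in $\Gamma$, and Lemma~\ref{quo} completes the proof.

\section{Proof of Theorem~\ref{A}, first part}\label{nec}
\begin{lemma}\label{lag}
If a triple $(L,0,S)$ has a realization, then $S$ is semisimple, and all
eigenvalues of $A$ lie in $[a_*,\infty)$.
\end{lemma}
\begin{proof}
By (\ref{rea}), $B=\dot UU^{-1}$ is self-adjoint and $\dot B+B^2=f+A$. For
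$u\in\E$, the derivative of $\la u,\dot u-Bu\ra$ thus equals $|\dot u-Bu|^2$.
If $u$ has two zeros, then $\dot u=Bu$ between them, and so $u=0$. Now (H1)
gives the claim about $A$, and shows that $Y_a\ne0$ only for $a=a_*$.

Write the $a_*$-component of $u\in L$ as $xv+yw$, with $v,w\in V_{a_*}$ and
$x,y,c$ as in (H2). Then $Yu=cxw$ lies in $L$, and
$0=\Omega(Yu,u)=c|w|^2$. Hence $Y|_L=0$.
\end{proof}

We now show that (i) implies (iii) in Theorem~\ref{A}. Take the data and the
essential realization obtained in Section~\ref{str}, with $\gamma$ replaced by
a power so that (\ref{red}) holds. By \cite[Theorem C]{DR}, $\dim L\ge3$. It
remains to verify conditions (a)--(c).

According to Remark~\ref{spe}, the Jordan blocks of $S$ have size at most $2$,
and size $2$ occurs only for eigenvalues of modulus $1$. For eigenvalues other
than $1$, the blocks of $S$ are those of the rational operator $d\alpha$. If
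such an eigenvalue had a block of size $2$, so would all its conjugates. By
Kronecker's theorem it would be a root of unity, contrary to (\ref{red}). This
proves (a).

If $\om=0$, Lemma~\ref{lag} and (H1) show that $\mu$ is injective on the
spectrum of $A$. The latter has at least two elements, and Remark~\ref{spe}
yields (c).

To prove (b), suppose that $S$ is not semisimple. Let $V_\circ$ be the sum of
the $V_a$ with $\mu(a)=0$. Elements of $L_\circ$ take values in $V_\circ$, and
elements of its $S$-invariant complement take values in $V_\circ^\perp$. The
realization therefore restricts to one of $L_\circ$, and Lemma~\ref{lag} gives
$\om|_{L_\circ}\ne0$. Since $\dim L_1\ge2$ by (a), we only need to exclude the
case where $\dim L_1=2$ and $\om|_{L_1}=0$.

In that case $L_1$ has a basis $u,Yu$. Let $V'$ be the sum of the spaces
$\Ker(C_a-\ve_a)$ over all $a$ with $Y_a\ne0$, let $\E'\subset\E$ consist of
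the $V'$-valued solutions, and let $\pi:\E\to\E'$ be induced by the orthogonal
projection $V\to V'$. The mapping $\pi$ commutes with $\Psi$ and $Y$, and its
kernel is $\Omega$-orthogonal to $\E'$. Also, $\Psi$ is unipotent on $\E'$,
while $Y$ vanishes on the generalized $1$-eigenspace of $\Psi$ in $\Ker\pi$.
It follows that $\pi L=\pi L_1$ and $Y\pi u=Yu\ne0$. Thus $\pi L$ is the plane
spanned by $\pi u$ and $Yu$, and it is isotropic, as
$\Omega(\pi u,Yu)=\Omega(u,Yu)=0$. In particular, $\dim V'\ge2$. Evaluation at
any $t$ maps $\pi L$ onto $V'$, and so does it isomorphically. We have realized
a triple with $\om=0$ and a nonsemisimple operator, which contradicts
Lemma~\ref{lag}.

\section{Examples with semisimple monodromy}\label{sem}
If $S$ is semisimple, the null space of $\om$ has an $S$-invariant complement.
By the normal form of semisimple symplectic operators, the triple is then a
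direct sum of triples of the following types, where $\F$ is $\R$ or $\Cx$, and
$\lambda\in\F\smallsetminus\{0\}$:
\begin{enumerate}
\item[(I)] $L=\F$, $\ \om=0$, $\ Sv=\lambda v$,
\item[(II)] $L=\F\times\F$, $\ \om((v,w),(v',w'))=\la v,w'\ra-\la v',w\ra$,
$\ S(v,w)=(\lambda v,w/\bar\lambda)$, with $|\lambda|>1$,
\item[(III)] $L=\Cx$, $\ \om(v,w)=\Ima v\bar w$, $\ Sv=e^{i\varphi}v$, with
$\varphi\in\R$.
\end{enumerate}

\begin{lemma}\label{ss}
A triple with semisimple $S$ has a realization over every $(f,p)$. For a
triple of type {\rm(III)} one may take $A=a\,\Id$ with any $a\in J$.
\end{lemma}
\begin{proof}
For each type we let $V=L$ and $A=a\,\Id$. For (I) and (II), choose $a\ge a_*$
with $\mu(a)=\bigl|\log|\lambda|\bigr|$, take $x_\pm$ as in (H1), and set
$C=\lambda/|\lambda|$. In case (I), let $U$ be multiplication by the
appropriate one of $x_\pm$. In case (II), let
$U(v,w)=(x_+v+cx_-w,\,x_-w)$, where $1/c$ is the Wronskian of $x_+,x_-$. For
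(III), use (\ref{z}) and set $Uv=zv$, $C=e^{i(\varphi-\chi)}$. Each time $U(t)$
is invertible and (\ref{rea}) holds.
\end{proof}

These realizations need not be essential. The next lemma supplies essential
ones where they will be missing.

\begin{lemma}\label{two}
Let $L=\Cx\times\Cx$, $S(v,w)=(\lambda v,w/\bar\lambda)$ with $|\lambda|>1$,
and
\[
\om((v,w),(v',w'))=\la v,Pw'\ra-\la v',Pw\ra,
\]
where either $P=\Id$, or $\lambda$ is real and $P$ is a real-linear operator of
rank one. Then $(L,\om,S)$ has an essential realization.
\end{lemma}
\begin{proof}
Let $f(t)=\cos t$. Multiplying $p$ by an integer multiplies $\mu$ by the same
integer. By (H3), (H4) and continuity of $\mu$, if $p$ is a large even multiple
of $2\pi$, there is $a_2<a_*$ with $\mu(a_2)=\log|\lambda|$. The eigenvalues of
$\Phi_{a_2}$ are squares of real numbers, and so they equal $|\lambda|^{\pm1}$.
Let $y_\pm$ be corresponding eigenvectors, with Wronskian $1$. Next, choose
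$a_1>a_*$ with $\mu(a_1)=\log|\lambda|$, and nonzero multiples $x_\pm$ of the
solutions in (H1), again with Wronskian $1$.

Let $G$ and $Z$ be real-linear operators in $\Cx$, commuting with $\lambda$,
such that $G$ is positive definite and $Z$ has no real eigenvalues. We set
$V=\Cx\times\Cx$, $A=\operatorname{diag}(a_1,a_2)$, $C=\lambda/|\lambda|$, and
\[
U(v,w)=\bigl(G^{1/2}(x_+v+x_-w),\ y_+v+y_-Zw\bigr).
\]
If $U(t)(v,w)=0$, then $w=-x_+v/x_-$ and $(x_-y_+-x_+y_-Z)v=0$. As $x_\pm$ have
no zeros and $y_\pm$ have no common zeros, $v=w=0$. We thus get an essential
realization of the triple with $P=G+Z$.

The choice $G=\Id$, $Z=i$ gives $P=1+i$. For real $\lambda$, the choice
\[
G=\begin{bmatrix}1/2&0\\0&3\end{bmatrix},\qquad
Z=\begin{bmatrix}-1&-1\\1&-1\end{bmatrix}
\]
gives $P$ of rank one. Linear changes of $v$ and $w$ commuting with $\lambda$
turn these into the required forms.
\end{proof}

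\section{Examples with unipotent monodromy}\label{uni}
In this section we prove the following result.

\begin{theorem}\label{nil}
Let $(L,\om,\Id+X)$ be a triple with $X^2=0$. Suppose that either
\begin{enumerate}
\item[(i)] $\dim L\ge3$, $\om\ne0$, and $\om|_{\Ker X}=0$, or
\item[(ii)] the triple is the direct sum of a plane with $\om=0$, $X\ne0$ and
a plane with $\om\ne0$, $X=0$.
\end{enumerate}
Then it has an essential realization over some $(f,p)$ such that $p/2$ is also
a period of $f$.
\end{theorem}

The first step is to write $\om$ and $X$ in a suitable basis.

\begin{lemma}\label{bas}
Under the hypotheses of Theorem~{\rm\ref{nil}} there exist a basis
$e_0,\dots,e_k$ of $L$, with the dual basis $\xi_0,\dots,\xi_k$, functionals
$\eta_0,\dots,\eta_k$, and real numbers $\delta_0,\dots,\delta_k$, such that
$\delta_1=1$, $\delta_2=-1$, and
\begin{gather}
\om=\textstyle\sum_i\xi_i\wedge\eta_i,\qquad\xi_i\circ X=\delta_i\eta_i,\qquad
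\eta_i\circ X=0,\label{st1}\\
\eta_0(e_i)\,\eta_i(e_0)<0\quad\text{for }i=1,\dots,k.\label{st2}
\end{gather}
\end{lemma}
\begin{proof}
Assume (i). Then $X\ne0$, and $\om(Xv,w)$ is symmetric in $v,w$, since
$X=\log(\Id+X)$ is $\om$-skew-adjoint. Consider the affine space $\mathcal B$
of symmetric bilinear forms $\beta$ on $L$ with
\[
\beta(v,Xw)-\beta(Xv,w)=\om(v,w).
\]
Fix a complement $P$ of $\Ker X$ and a symmetric bilinear form $\sigma$ on $P$.
For $w\in P$, set
\[
\beta(v,Xw)=\begin{cases}\om(v,w)&\text{if }v\in\Ker X,\\
\tfrac12\om(v,w)+\sigma(v,w)&\text{if }v\in P.\end{cases}
\]
This defines $\beta$ on $L\times XL$, symmetrically on $XL\times XL$. Any
symmetric extension to $L\times L$ lies in $\mathcal B$, and we are free to add
to it any symmetric form on $L/XL$.

Write $\Ker X=XL\oplus Q$. If $\sigma$ is positive definite, and the extension
is zero on $P\times(P\oplus Q)$ and positive definite on $Q$, then $\beta$ is
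nondegenerate. Nondegenerate forms are therefore dense in $\mathcal B$.

As $\dim L\ge3$ and $X^2=0$, we have $\dim L/XL\ge2$. A generic pair of vectors
$e,\nu$ is thus linearly independent modulo $XL$ and has $Xe\ne0$, $X\nu\ne0$,
$\om(e,\nu)\ne0$. The numbers $\beta(e,X\nu)$ and $\beta(\nu,Xe)$ differ by
$\om(e,\nu)$, and varying $\sigma$ adds to both the same arbitrary constant.
Choosing first $\sigma$ and then the extension, we obtain
\begin{equation}\label{enu}
\beta(e,X\nu)\,\beta(\nu,Xe)<0,\qquad\beta(e,e)>0,\qquad
\beta(e,\nu)=\beta(\nu,\nu)=0.
\end{equation}
By (\ref{enu}), the functionals $\beta(e,\cdot)$ and $\beta(\nu,\cdot)$ are
linearly independent. After a small change of $\beta$, the two equations in
(\ref{enu}) can hence be restored by a small change of $\nu$. So we may assume
that $\beta$ is nondegenerate and $\beta(e,e)=1$.

The space $e^\perp$ is indefinite, as it contains $\nu$. Choose a null vector
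$\nu'\in e^\perp$ with $\beta(\nu,\nu')=1$, and an orthonormal basis of
$e^\perp$ with no member orthogonal to $\nu'$. Apply to this basis the isometry
which multiplies $\nu$ by $R$ and $\nu'$ by $1/R$, and fixes their orthogonal
complement. As $R\to\infty$, the lines spanned by the resulting vectors
$e_1,\dots,e_k$ all tend to $\R\nu$. For large $R$ we therefore have
$\beta(e,Xe_i)\beta(e_i,Xe)<0$. Now set $e_0=e$, $\delta_i=\beta(e_i,e_i)$ and
$\eta_i=\beta(e_i,X\,\cdot\,)$, numbering the basis so that
$\delta_1=-\delta_2=1$. This gives (\ref{st1}) and (\ref{st2}).

For (ii), start with the standard basis of $\R^4$, and set
\[
\eta_0=\xi_1+\xi_2+\xi_3,\quad\eta_1=\eta_2=\eta_3=-\xi_0-\xi_3,\quad
Xv=\eta_1(v)(e_1-e_2).
\]
Then (\ref{st1}) and (\ref{st2}) hold with
$(\delta_0,\dots,\delta_3)=(0,1,-1,0)$ and $\om=(2\xi_0+\xi_3)\wedge\eta_0$.
The functionals $\eta_1$, $2\xi_0+\xi_3$, $\eta_0$ are linearly independent and
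vanish on $e_1-e_2$, so that this triple is isomorphic to the one in (ii).
\end{proof}

We fix such a basis; note that $k\ge2$. Given functions $x_i,y_i$, define
$U(t):L\to\R^{k+1}$ by
\begin{equation}\label{row}
U(t)v=\bigl(x_i(t)\xi_i(v)+y_i(t)\eta_i(v)\bigr)_{i=0,\dots,k}.
\end{equation}
We first make $U$ invertible for $f=0$, using the frequencies
\[
r_1=1,\qquad r_i=2^{i-2}\ \text{ for }2\le i\le k,\qquad r_0=2^{k-1}.
\]
They are pairwise distinct except that $r_1=r_2$.

\begin{lemma}\label{det}
There exist pairs $(x_i,y_i)$ of solutions of $\ddot x=-r_i^2x$, with Wronskian
$1$, such that $(x_2,y_2)(t)=(x_1,y_1)(t+\pi/2)$ and {\rm(\ref{row})} is
invertible for all $t$.
\end{lemma}
\begin{proof}
Let $c_1=\sin t$, and $c_i=\cos r_it$ for $2\le i\le k$. By the duplication
formula,
\[
c_0:=c_1c_2\cdots c_k=2^{1-k}\sin r_0t.
\]
Complete each $c_i$ to a pair of solutions $(c_i,s_i)$ with Wronskian $1$,
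taking $s_1=-\cos t$ and $s_2=\sin t$. With $B_{ij}=\eta_i(e_j)$ and $\ve>0$,
set
\[
(x_0,y_0)=(c_0-B_{00}s_0,\,s_0),\qquad
(x_i,y_i)=(\ve^{-1/2}c_i,\,\ve^{1/2}s_i)\quad\text{for }i\ge1.
\]
Multiply the rows $1,\dots,k$ of the matrix of $U$ by $\ve^{1/2}$. Row $0$ is
$(c_0,s_0B_{01},\dots,s_0B_{0k})$, and row $i\ge1$ becomes
$c_i\xi_i+\ve s_i\eta_i$. Hence, uniformly in $t$,
\begin{gather*}
\ve^{k/2}\det U=c_0^2+\ve D+O(\ve^2),\quad\text{where}\\
D=\sum_{i=1}^ks_i\,(c_0B_{ii}-s_0B_{0i}B_{i0})\prod_{j\ne0,i}c_j.
\end{gather*}
The zeros of $c_0$ are simple, so at each of them exactly one $c_i$ with
$i\ge1$ vanishes. At such a point $s_0=-1/\dot c_0$, $s_i=-1/\dot c_i$ and
$\dot c_0=\dot c_i\prod_{j\ne0,i}c_j$. Consequently
$D=-B_{0i}B_{i0}/\dot c_i^{\,2}$ there, which is positive by (\ref{st2}). All
our functions being $2\pi$-periodic, $\det U>0$ everywhere for small $\ve$.
\end{proof}

The monodromy of this $U$ is trivial. We correct it by perturbing $f$. The
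first-order computation below is the classical one describing how spectral gaps
open. The indices $1$ and $2$ will correspond to the two edges of one gap.

\begin{lemma}\label{gap}
Let $(x_i,y_i)$ be as in Lemma~{\rm\ref{det}}. For all small $\tau>0$ there
exist a nonconstant trigonometric polynomial $f$ with period $\pi$, numbers
$a_i$, and pairs $(x_i^\tau,y_i^\tau)$ of solutions of $\ddot x=(f+a_i)x$, with
Wronskian $1$, such that
\begin{equation}\label{mon}
x_i^\tau(t+2\pi)=x_i^\tau(t),\qquad
y_i^\tau(t+2\pi)=y_i^\tau(t)+\tau\delta_ix_i^\tau(t).
\end{equation}
As $\tau\to0$, we have $a_i\to-r_i^2$, and
$(x_i^\tau,y_i^\tau)\to(x_i,y_i)$ uniformly on $[0,2\pi]$.
\end{lemma}
\begin{proof}
Our unknowns are a linear combination $F$ of the functions $\cos2r_it$ and
$\sin2r_it$, real numbers $b_0,\dots,b_k$, and $g\in\mathrm{SL}(2,\R)$. Set
$f=\tau F$ and $a_i=-r_i^2+\tau b_i$. Let $(x_i^\tau,y_i^\tau)$ have the same
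initial data at $t=0$ as $(x_i,y_i)$ if $i\ne2$, and as $(x_2,y_2)g$ if $i=2$.
Define $M_i\in\mathrm{SL}(2,\R)$ by
$(x_i^\tau,y_i^\tau)(t+2\pi)=(x_i^\tau,y_i^\tau)(t)M_i$.

Since $M_i=\Id$ for $\tau=0$, the $\mathfrak{sl}(2,\R)$-valued function
$Z_i=\tau^{-1}\log M_i$ extends smoothly to $\tau=0$. Condition (\ref{mon})
reads
\begin{equation}\label{sys}
Z_i=\delta_iN\quad\text{for }i=0,\dots,k,\quad\text{where }
N=\begin{bmatrix}0&1\\0&0\end{bmatrix}.
\end{equation}
For $\tau=0$ and $g=\Id$, variation of constants gives
\begin{equation}\label{var}
Z_i=\int_0^{2\pi}(F+b_i)
\begin{bmatrix}-x_iy_i&-y_i^2\\x_i^2&x_iy_i\end{bmatrix}dt,
\end{equation}
and for other $g$ the matrix $Z_2$ is replaced by $g^{-1}Z_2g$.

The functions $x_i^2,x_iy_i,y_i^2$ form a basis of the span of
$1,\cos2r_it,\sin2r_it$. Thus (\ref{var}) depends only on $b_i$ and the two
coefficients of $F$ of frequency $2r_i$, and this dependence is a linear
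isomorphism onto $\mathfrak{sl}(2,\R)$. At $\tau=0$, the equations (\ref{sys})
with $i\ne2$ therefore form an invertible linear system for $F$ and the $b_i$
with $i\ne2$. We take its solution, and set $b_2=-b_1$, $g=\Id$. Translation by
$\pi/2$ takes $(x_1,y_1)$ to $(x_2,y_2)$ and changes the sign of the part of
$F$ of frequency $2$. Hence $Z_2=-Z_1=\delta_2N$, and (\ref{sys}) holds at
$\tau=0$.

Variations of $g$ and $b_2$ affect only $Z_2$. Those of $g$ produce
$[\mathfrak{sl}(2,\R),N]$, the space of traceless upper triangular matrices.
That of $b_2$ produces a matrix with the lower left entry $\int x_2^2\,dt>0$.
So $(Z_0,\dots,Z_k)$, as a function of the unknowns, is a submersion at our
solution. By the implicit mapping theorem, the solution continues smoothly to
small $\tau$.

Finally, $F$ is nonconstant at $\tau=0$, and hence for small $\tau$, since
$\int(F+b_1)x_1^2\,dt=0$ and $\int(F+b_1)y_1^2\,dt=-1$.
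\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{nil}}]
Let $\tau=1/j$ for a large integer $j$, and use $(x_i^\tau,y_i^\tau)$ in
(\ref{row}). Set $A=\operatorname{diag}(a_0,\dots,a_k)$, $C=\Id$ and
$p=2\pi j$. Then $\ddot U=(f+A)U$, and (\ref{st1}) gives the last relation in
(\ref{rea}). By (\ref{st1}) and (\ref{mon}),
\[
U(t+2\pi)=U(t)(\Id+\tau X),
\]
so that $U(t+p)=U(t)(\Id+X)$. For large $j$, Lemmas~\ref{det} and~\ref{gap}
show that $U(t)$ is invertible for $t\in[0,2\pi]$, and hence for all $t$, and
that $a_0\ne a_1$. Thus we have an essential realization, and $p/2=\pi j$ is a
period of $f$.
\end{proof}

\section{A realization theorem}\label{rth}
\begin{theorem}\label{all}
Let $(L,\om,S)$ be the triple of admissible suspension data. For some integer
$m\ge1$ and some sign, $(L,\pm\om,S^m)$ has an essential realization.
\end{theorem}
We need one more construction. It lets a summand of type (III) absorb a part of
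the skew-symmetric form, and accounts for the second alternative in condition
(b).

\begin{lemma}\label{can}
Let $(L',\om',S')$ have an essential realization over $(f,p)$, where $p/2$ is a
period of $f$. Let $\theta:L'\to\Cx$ be real-linear, with
$\theta\circ S'=\theta$, and set
$\om_\theta(v,w)=\Ima\theta(v)\overline{\theta(w)}$. Then the direct sum of
$(L',\om'-\om_\theta,S')$ and any triple of type {\rm(III)} has an essential
realization over $(f,p)$.
\end{lemma}
\begin{proof}
By Remark~\ref{flo}, we may choose $a$ and $z$ with (\ref{z}) and
$e^{2i\chi}=e^{i\varphi}$. Extend the given realization $V',A',C',U'$ by setting
$V=V'\oplus\Cx$, $A=A'\oplus a$, $C=C'\oplus e^{i\chi}$, and
\[
U(v,\zeta)=(U'v,\ \zeta z+\theta(v)\bar z).
\]
Each $U(t)$ is invertible, since $z$ has no zeros, and the first two relations
in (\ref{rea}) are clear. The last one follows from
\[
\Omega(\zeta z,\zeta'z)=\Ima\zeta\bar\zeta',\qquad
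\Omega(\zeta\bar z,\zeta'\bar z)=-\Ima\zeta\bar\zeta',\qquad
\Omega(\zeta z,\zeta'\bar z)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{all}}]
By Lemma~\ref{ss}, it suffices to find an essential realization of one direct
summand such that $S$ is semisimple on the complementary summand.

{\it Suppose first that $S$ is semisimple.} If the numbers
$\bigl|\log|\lambda|\bigr|$ are not all equal, the realization of
Lemma~\ref{ss}, for nonconstant $f$, is essential by Remark~\ref{spe}. So let
them all equal $\rho\ge0$. Then $\om\ne0$, by (c).

If $\rho=0$, there is a summand of type (III) and, as $\dim L\ge3$, at least one
other summand. The free choice of $a\in J$ in Lemma~\ref{ss} allows us to make
$A$ nonscalar.

If $\rho>0$, there is a summand of type (II). When it has $\F=\Cx$, we apply
Lemma~\ref{two}. Otherwise $S$ has a real eigenvalue $\lambda_0=\pm e^\rho$.
Every eigenvalue $\lambda$ then satisfies
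$\lambda\bar\lambda=\lambda_0^{2\ve}$, for some $\ve=\pm1$. Apply to this
equality any automorphism $\kappa$ of the splitting field of the characteristic
polynomial. As all eigenvalues have moduli $e^{\pm\rho}$, we get
$|\kappa(\lambda)|=|\kappa(\lambda_0)|^\ve$. By Remark~\ref{int},
$\lambda\lambda_0^{-\ve}$ is a root of unity. Some power $S^m$ thus has only
the eigenvalues $e^{\pm m\rho}$. Their multiplicities are equal, since
$|\det S|=1$, and so they are at least $2$. Consequently $(L,\om,S^m)$ has a
summand as in Lemma~\ref{two}, formed either by two planes of type (II), or by
one such plane and two lines of type (I) with different eigenvalues.

{\it Now suppose that $S$ is not semisimple.} By (a), $S=\Id+X$ on $L_1$, with
$X^2=0\ne X$. The $S$-invariant complement of $L_1$ is $\om$-orthogonal to
$L_1$, and $S$ is semisimple on it. Let $Q$ be a complement, in $\Ker X$, of
the null space of $\om|_{\Ker X}$, and let $L'$ be the $\om$-orthogonal
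complement of $Q$ in $L_1$. We obtain a decomposition $L=L'\oplus L''$ of our
triple, with $Q\subset L''$, such that $S$ is semisimple on $L''$, while
$X\ne0$ on $L'$, and $\om$ vanishes on $L'\cap\Ker X$. There are four cases.

1. $\om|_{L'}\ne0$ and $\dim L'\ge3$. Theorem~\ref{nil}(i) applies to $L'$.

2. $\om|_{L'}\ne0$ and $\dim L'=2$. Take a basis $e,Xe$ of $L'$ and any
nonconstant periodic $f$. With $x,y,c$ as in (H2), set $V=\R^2$,
$A=a_*\Id$, $C=\Id$, and
\[
Ue=(y/c,\,x),\qquad UXe=(x,0).
\]
A constant multiple of $U$ realizes $(L',\pm\om,S)$, for one of the signs.
Realize $(L'',\pm\om,S)$ by Lemma~\ref{ss}. If $Q\ne0$, then $L''$ has a
summand of type (III). If $Q=0$, then $L''\ne0$ has no root of unity as an
eigenvalue, and so, by Kronecker's theorem, it has an eigenvalue of modulus
other than $1$. In both cases some $a\ne a_*$ is used, and the direct sum is
essential.

3. $\om|_{L'}=0$ and $\dim L'=2$. Condition (b) gives $L_1\ne L'$, that is,
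$Q\ne0$. Theorem~\ref{nil}(ii) applies to the sum of $L'$ and a symplectic
plane in $Q$.

4. $\om|_{L'}=0$ and $\dim L'\ge3$. By (b), $\om|_{L_\circ}\ne0$, so $L''$ has
a summand of type (III). Since $\dim L'/XL'\ge2$, there are linearly
independent functionals $\xi,\eta$ on $L'$ such that $\xi$ vanishes on
$L'\cap\Ker X$ and $\eta$ vanishes on $XL'$. Put $\theta=\xi+i\eta$. Then
$\theta\circ S=\theta$, and $(L',\om_\theta,S)$ satisfies hypothesis (i) of
Theorem~\ref{nil}. Lemma~\ref{can}, with $\om'=\om_\theta$, now gives an
essential realization of the sum of $(L',0,S)$ and the summand of type (III).
\end{proof}

\section{Proof of the second part of Theorem~\ref{A}}\label{suf}
Assume (iii). The isomorphism $(q,v)\mapsto(-q,v)$ of $H(L,\om)$ onto
$H(L,-\om)$ allows us to change the sign of $\om$ without changing $M_\alpha$.
By Theorem~\ref{all} and Lemma~\ref{quo}, the finite covering $M_{\alpha^m}$ of
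$M_\alpha$ carries a Lorentzian ECS metric, and (i) follows.

Obviously, (iii) implies (ii). For the converse we use a standard argument,
given for infranilmanifolds by Davis in the appendix to \cite{FKS}. Under (ii),
a finite covering $M'$ of $M$ is homotopy equivalent to $M_\alpha$. Compact
aspherical manifolds of dimension at least $5$ with isomorphic poly-$\Z$
fundamental groups are homeomorphic \cite[Section 15B]{Wall}. So $M'$ is a
smoothing of the topological manifold $M_\alpha$. Smoothings are classified by
homotopy classes of mappings $M_\alpha\to\mathrm{Top}/\mathrm O$, compatibly
with coverings, and $\mathrm{Top}/\mathrm O$ is simply connected with finite
homotopy groups \cite[Essays IV and V]{KS}.

Poly-$\Z$ groups are good in the sense of Serre
\cite[Chapter I, \S2.6]{Ser}. Thus every cohomology class of positive degree
with finite coefficients vanishes on some subgroup of finite index. Killing the
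finitely many obstructions one after another, we make the classifying mapping
null-homotopic on a finite covering. Hence $M'$ and $M_\alpha$ have
diffeomorphic finite coverings. Finally, every subgroup of finite index in
$\Lambda\rtimes_\alpha\Z$ contains one of the form
$\Lambda'\rtimes_{\alpha^m}\Z$, with $\Lambda'$ a lattice and $m\ge1$. The
corresponding data are admissible, which proves (iii).

\section{Proof of Theorem~\ref{C}}\label{cor}
Let an automorphism $\alpha$ of a simply connected nilpotent Lie group $H$
preserve a lattice $\Lambda$. If all eigenvalues of $d\alpha$ have modulus $1$,
then $\Lambda\rtimes_\alpha\Z$ is virtually nilpotent, by Kronecker's theorem.
Otherwise no element outside $\Lambda$ acts unipotently on $H$, and so the
largest nilpotent normal subgroup of any finite-index subgroup $\Gamma'$ is
$\Gamma'\cap\Lambda$. In this second case $\Gamma'$ determines $H$, and a
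nonzero power of $\alpha$ up to inner automorphisms.

If the torus bundle in (i) satisfies condition (ii) of Theorem~\ref{A}, it
follows that $\om=0$ and that $\alpha$ is conjugate to a nonzero power of $T$.
Then $S$ is semisimple by (b), and (c) holds, which is the stated condition.
Conversely, that condition exhibits a power of $T$ in the form (\ref{alp}),
with $\om=0$, $S$ semisimple, and (c). As $|\det S|=1$, (c) forces
$\dim L\ge3$. A further power is therefore admissible. This proves (i).

If $S$ is unipotent, admissibility means that $\dim L\ge3$, $\om\ne0$ and
$(S-\Id)^2=0$. Suppose that the fundamental group of a nilmanifold contains
$\Lambda\rtimes_\alpha\Z$ with finite index, for admissible data. Then $S$ is
unipotent, and the Lie algebra $\mathfrak h$ of the Malcev closure of $\Lambda$
is a rational ideal of codimension one, with $\dim[\mathfrak h,\mathfrak h]=1$.
The algebra $\mathfrak g/[\mathfrak h,\mathfrak h]$ is the extension of the
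Abelian algebra $L$ by the derivation $\log S$. Hence $(S-\Id)^2=0$ is
equivalent to
$[\mathfrak g,[\mathfrak g,\mathfrak g]]\subset[\mathfrak h,\mathfrak h]$.
Conversely, an ideal as in (ii) is the Lie algebra of some $H(L,\om)$ with
$\om\ne0$. Being rational, it presents the fundamental group as
$\Lambda\rtimes_\alpha\Z$, with $\alpha$ unipotent and thus of the form
(\ref{alp}). These data are admissible, and Theorem~\ref{A} gives (ii).

\section{Further remarks}
First, the list is short in dimension $5$. Let $\dim L=3$, and assume
(\ref{red}). If $S$ has an eigenvalue of modulus other than $1$, then, by
Remark~\ref{int}, its eigenvalues are simple and (c) holds. So the data are
admissible, whatever $\om$ is. Otherwise $S$ is unipotent, and they are
admissible precisely when $\om\ne0$ and $(S-\Id)^2=0$.

Secondly, the dimension bound in (b) has a visible effect. Let $L=\R^4\oplus\R^2$,
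with $\om$ the standard symplectic form of the first summand. Let $S$ act on
$\R^2$ as an integral unipotent Jordan block, and on $\R^4$ as an element of
$\mathrm{Sp}(4,\Z)$ with the characteristic polynomial $x^4-x^3-x^2-x+1$. This
polynomial is irreducible and has exactly two roots of modulus $1$. Take
$\ell=0$ and $\Lambda=\Z\times\Z^6$. By Theorem~\ref{A} and the first paragraph
of Section~\ref{cor}, no finite covering of the $8$-manifold $M_\alpha$ admits
a Lorentzian ECS metric, while some finite covering of $M_\alpha\times S^1$
does.

Finally, we have not determined which members of a given commensurability class
carry the metrics, and we make no claim about other signatures. Positive
definiteness of $V$ was used in Section~\ref{str}, through compactness of $K$,
and throughout Section~\ref{nec}.

\end{document}
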